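\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\sA{\mathcal A}
\def\WP{\mathrm{WP}}

\title{A family of pseudo-Anosov maps with small Weil--Petersson translation length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every surface of genus $g\ge2$ with $n\ge3$ punctures we construct pseudo-Anosov maps whose Weil--Petersson translation length is at most $900/\sqrt{2g-2+n}$. Each map is a rotation followed by twists about two curves, which the rotation carries along long chains of disjoint curves. Together with known bounds, these examples show that the Weil--Petersson systole of the moduli space $\mathcal M_{g,n}$ is comparable to $1/\sqrt{2g-2+n}$, uniformly in $g$ and $n$. In particular, the logarithmic factor that Tsai found for the Teichm\"uller systole does not occur for the Weil--Petersson metric.
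\end{abstract}

\section{Introduction}

Let $S_{g,n}$ be the oriented surface of genus $g$ with $n$ punctures, where $3g-3+n\ge1$, and write $|\chi|=2g-2+n$. A pseudo-Anosov mapping class $f$ on $S_{g,n}$ determines a closed geodesic in moduli space for each of two classical metrics. The Teichm\"uller geodesic has length $\log\lambda(f)$, where $\lambda(f)$ is the dilatation. We denote the length of the Weil--Petersson geodesic by $\ell(f)$. The two {\it systoles} are
$$
l_{g,n}=\inf_f\ \log\lambda(f),\qquad s_{g,n}=\inf_f\ \ell(f).
$$
Tsai \cite{Tsai} and Yazdi \cite{Yazdi} asked how $l_{g,n}$ behaves as both $g$ and $n$ vary. This paper answers the corresponding question for $s_{g,n}$.

Brock \cite{Brock} showed that on a fixed surface $\ell(f)$ is comparable to the volume of the mapping torus. Building on Schlenker \cite{Schlenker} and Kojima and McShane \cite{KM}, Brock and Bromberg \cite{BB} made one direction explicit. Their inequality and an inequality of Linch \cite{Linch} give
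\begin{equation}\label{known-eqn}
\frac{1}{4\sqrt{|\chi|}}\ \le\ s_{g,n}\ \le\ \sqrt{2\pi|\chi|}\ l_{g,n}.
\end{equation}
This determines the order of $s_{g,n}$ whenever $l_{g,n}$ has order $1/|\chi|$. That is the case for closed surfaces \cite{Penner}, in genus zero \cite{HK} and one \cite{Tsai,KKT}, along rays of fixed positive rational slope in the $(g,n)$ plane \cite{Valdivia}, and for $g\ge Cn\log^2n$ \cite{Yazdi}.

For fixed $g\ge2$, however, Tsai proved that $l_{g,n}$ has order $(\log n)/n$. Kin and Takasawa \cite{KT} later improved her constant for infinitely many genera. So (\ref{known-eqn}) places $s_{g,n}$ only between multiples of $1/\sqrt n$ and $(\log n)/\sqrt n$, and no estimate for dilatations can close this gap. We know of no earlier upper bound that does better than (\ref{known-eqn}) in this range.

Our examples resemble the braids of Hironaka and Kin \cite{HK}. Their graph maps consist of two rotating stars that interact in one place. Adding strands does not change this shape. It only lengthens the chains of edges that the map advances one step at a time. We also let two things rotate: the handles, by a deck transformation, and the punctures, by sliding along closed curves. We then twist about two curves, each of which the rotation advances along a chain of about $|\chi|$ disjoint curves.

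The two rotations do not fit together into a periodic map. They differ by a shear in a family of cylinders, and this shear accumulates under iteration. A large shear is a long way in the Teichm\"uller metric. In the Weil--Petersson metric its cost has a bound that depends only on the cylinders, because one can lengthen the cylinders first and shear afterwards. This leads to the following.

\begin{thm}\label{family-thm}
There are pairwise non-homeomorphic one-cusped hyperbolic $3$-manifolds $M_1,M_2,\dots$ with the following property. For all $p\ge1$, $g\ge2$ and $n\ge3$, the manifold $M_p$ fibers over the circle with fiber $S_{g,n}$ and pseudo-Anosov monodromy $f$ satisfying
$$
\ell(f)\le\frac{900}{\sqrt{2g-2+n}}.
$$
\end{thm}

The remaining surfaces are covered by (\ref{known-eqn}), and we obtain our main result.

\begin{thm}\label{main-thm}
There is a constant $C$ such that, for all $g$ and $n$ with $3g-3+n\ge1$,
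$$
\frac{1}{4\sqrt{2g-2+n}}\ \le\ s_{g,n}\ \le\ \frac{C}{\sqrt{2g-2+n}}.
$$
\end{thm}

Our contribution is the upper bound. The closest earlier work is that of Leininger, Minsky, Souto and Taylor \cite{LMST}. They compose a pseudo-Anosov map of a closed surface with arbitrary powers of a suitable Dehn twist, and keep $\ell$ within a constant factor of Linch's bound for the original map. This yields infinitely many short geodesics in each genus, but it starts from a map of small dilatation. Estimating a map through a high power that has a simple form is a device of Penner \cite{Penner}. Our estimate for shears is a conformal version of Wolpert's bound for the distance to a nodal surface \cite{Wolpert08}, which Cavendish and Parlier \cite{CP} applied to many curves at once.

Section~\ref{prelim-section} collects the background, proves the estimate for shears, and gives a test for pseudo-Anosov monodromy. In Section~\ref{main-section} we define the maps, identify their mapping tori, and prove both theorems. Section~\ref{discussion-section} draws consequences for fibered faces and for other metrics, and lists some questions.

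\section{Preliminaries}\label{prelim-section}

We recall facts about twists (Section~\ref{twist-section}) and translation lengths (Section~\ref{WP-section}), and then prove the two lemmas on which the construction rests (Sections~\ref{shear-section} and \ref{test-section}). General references are \cite{FM} and \cite{Wolpert03}.

\subsection{Twists and mapping tori}\label{twist-section}

The {\it mapping torus} of a homeomorphism $f$ of an oriented surface $S$ is
$$
M(f)=S\times[0,1]\,/\,(P,1)\sim(f(P),0).
$$
If $f$ is pseudo-Anosov, then $M(f)$ is hyperbolic of finite volume \cite{Thurston-hyp}. For a union $a=a_1\cup\dots\cup a_m$ of disjoint simple closed curves, let $T_a$ be the product of the right Dehn twists about the $a_j$. The next two facts are standard. The second is \cite[Proposition 3.4]{FM}, where $i(\cdot,\cdot)$ is the geometric intersection number.

\begin{lem}\label{surgery-lem}
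The manifold $M(T_a^pf)$ is obtained from $M(f)$ by Dehn surgery on $a\times\{0\}$. Relative to the framing given by the fiber, every component has the same coefficient $\pm1/p$, with a sign that depends only on orientation conventions.
\end{lem}

\begin{lem}\label{intersection-lem}
For simple closed curves $b$ and $\gamma$ and any integer $p$,
$$
\Big|\,i(T_a^p(b),\gamma)-|p|\sum_j i(a_j,b)\,i(a_j,\gamma)\Big|\le i(b,\gamma).
$$
\end{lem}

\subsection{The Weil--Petersson metric}\label{WP-section}

Let $X$ be a point of the Teichm\"uller space of $S_{g,n}$, and let $dA$ be its hyperbolic area form, of total mass $2\pi|\chi|$. The Weil--Petersson norm of a tangent vector $v$ at $X$ is given by
\begin{equation}\label{norm-eqn}
\|v\|^2=\min_\mu\int_X|\mu|^2\,dA,
\end{equation}
where $\mu$ ranges over the Beltrami differentials representing $v$. Write $d$ for the resulting distance. Mapping classes act by isometries, and we set $\ell(f)=\inf_Xd(X,fX)$.

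The metric has nonpositive curvature and is geodesically convex, and every pseudo-Anosov class has an invariant geodesic axis \cite{DW,Wolpert03}. Hence $\ell(f^k)=k\,\ell(f)$, and so
\begin{equation}\label{power-eqn}
\ell(f)\le\frac1k\,d(X,f^kX)\qquad\mbox{for all $X$ and all $k\ge1$.}
\end{equation}

\begin{thm}[\cite{BB}, \cite{Linch}]\label{BB-thm}
If $f$ is pseudo-Anosov on $S_{g,n}$, then
$$
\mathrm{vol}(M(f))\le\tfrac32\sqrt{2\pi|\chi|}\ \ell(f)
\qquad\mbox{and}\qquad
\ell(f)\le\sqrt{2\pi|\chi|}\ \log\lambda(f).
$$
\end{thm}

Every orientable hyperbolic $3$-manifold has volume greater than $0.942$ \cite{GMM,Milley}. With Theorem~\ref{BB-thm} this gives (\ref{known-eqn}). We will also use the following bounds for dilatations.

\begin{thm}\label{dilatation-thm}
There is a constant $C_0$ such that $l_{g,n}\le C_0/|\chi|$ whenever $g\le1$ or $n\le2$.
\end{thm}

This is proved in \cite{HK} for $g=0$, in \cite{Tsai} and \cite{KKT} for $g=1$, in \cite{Penner} for $n=0$, and in \cite{Yazdi} for each fixed $n\ge1$.

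\subsection{Shearing along cylinders}\label{shear-section}

Suppose that the conformal structure of $X$ comes from a flat metric with cone points. Let $\sA=\{A_1,\dots,A_N\}$ be a family of disjoint open flat cylinders in $X$. They contain no punctures or cone points, though their boundaries may. After rescaling, identify $A_i$ with $(\R/\Z)\times(0,m_i)$. Thus the {\it modulus} $m_i$ is the distance across $A_i$ divided by its circumference. Put
$$
\Lambda(\sA)=\sum_{i=1}^N\frac1{m_i}.
$$

A quasiconformal homeomorphism $\phi$ of $X$ is a {\it shear along $\sA$} if its Beltrami coefficient vanishes almost everywhere outside the $A_i$, and agrees on each $A_i$ with that of a map $(x,y)\mapsto(x+u_i(y),y)$ with $u_i$ piecewise linear. For example, any product of powers of Dehn twists about the cores of the $A_i$ is represented by a shear. In general $\phi$ may permute the cylinders, and the total amounts of shearing need not be integers.

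\begin{lem}\label{shear-lem}
If $\phi$ is a shear along $\sA$, then
$$
d(X,\phi X)\le4\sqrt{2\pi\Lambda(\sA)}.
$$
\end{lem}

\begin{proof}
Let $t\ge0$ and $\theta\in\R^N$. Choose piecewise linear functions $u_i,v_i$ on $[0,m_i]$, with $v_i$ strictly increasing and
$$
u_i(0)=v_i(0)=0,\qquad u_i(m_i)=\theta_i,\qquad v_i(m_i)=e^tm_i.
$$
Replace the conformal structure on each $A_i$ by the pullback of the standard one under $(x,y)\mapsto(x+u_i(y),v_i(y))$. Two choices of the functions are related by a homeomorphism that is the identity outside the $A_i$ and is isotopic to the identity. So we obtain a well-defined point $X(t,\theta)$ of Teichm\"uller space. We have $X=X(0,0)$, and $\phi^*X=X(0,\theta)$ for some $\theta$. Since $d(X,\phi X)=d(X,\phi^*X)$, it is enough to join these two points by a short path.

In $X(t,\theta)$, the annulus $A_i$ is a cylinder of modulus $m=e^tm_i$. Its own complete hyperbolic metric has density $(\pi/m)/\sin(\pi y/m)$. By the Schwarz lemma this dominates the hyperbolic metric of the surface. Hence the middle half $m/4<y<3m/4$ has hyperbolic area at most
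\begin{equation}\label{area-eqn}
\int_{m/4}^{3m/4}\frac{\pi^2\,dy}{m^2\sin^2(\pi y/m)}=\frac{2\pi}{m}.
\end{equation}

We may increase $t$ by $\varepsilon$ by stretching each middle half vertically by the factor $2e^\varepsilon-1$. The Beltrami coefficient of this stretch has absolute value $1-e^{-\varepsilon}$. So $\partial X/\partial t$ is represented by a differential $\mu$ with $|\mu|=1$ on the middle halves and $\mu=0$ elsewhere. By (\ref{norm-eqn}) and (\ref{area-eqn}),
$$
\|\partial X/\partial t\|\le e^{-t/2}\sqrt{2\pi\Lambda(\sA)}.
$$
Thus, for every $T$ and $\theta$, the points $X(0,\theta)$ and $X(T,\theta)$ are at distance at most $2\sqrt{2\pi\Lambda(\sA)}$.

In the same way, the velocity of the path $s\mapsto X(T,s\theta)$ is represented by a differential supported on the middle halves, with $|\mu|=|\theta_i|e^{-T}/m_i$ in $A_i$. Therefore $d(X(T,0),X(T,\theta))\to0$ as $T\to\infty$. Now pass from $X(0,0)$ to $X(T,0)$, then to $X(T,\theta)$, then to $X(0,\theta)$, and let $T\to\infty$.
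\end{proof}

\subsection{A test for pseudo-Anosov monodromy}\label{test-section}

Call a torus in $M(f)$ {\it peripheral} if it is isotopic to the cross-section of an end.

\begin{lem}\label{test-lem}
Let $f$ be a mapping class of $S=S_{g,n}$, $n\ge1$, that permutes the punctures cyclically. Suppose that $b_1(M(f))\ge2$ and that every embedded $\pi_1$-injective torus in $M(f)$ is peripheral. Then $f$ is pseudo-Anosov.
\end{lem}

\begin{proof}
Suppose that $f$ is reducible. Then a representative preserves a union of disjoint annuli whose cores are homotopic neither to a point nor to a puncture. The suspension of the boundary of this union is a union of $\pi_1$-injective tori. These are not peripheral, because an element of $\pi_1(S)$ that is conjugate into the end of $M(f)$ is a power of a loop around a puncture. This contradicts the hypothesis.

Suppose that $f$ is periodic, and choose a representative of finite order. The quotient surface $Q=S/\langle f\rangle$ has one puncture, and
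$$
\dim H^1(Q;\Q)=\dim H^1(S;\Q)^f=b_1(M(f))-1\ge1.
$$
So $Q$ has positive genus. The preimage of a nonseparating curve in $Q$ that avoids the branch points shows that $f$ is reducible, which we have excluded. The Nielsen--Thurston classification finishes the proof.
\end{proof}

\section{Main examples}\label{main-section}

Throughout this section $r,w_1,w_2$ are positive integers with $\gcd(r,w_1,w_2)=1$. We put
$$
n=w_1+2w_2,\qquad w=\min(w_1,w_2),\qquad h=\min(r,w),\qquad L=r+w.
$$
Section~\ref{rotation-section} defines a rotation $\rho$ of $S_{r+1,n}$. Section~\ref{chain-section} finds its chains of curves and defines the maps $f_p$. Section~\ref{torus-section} shows that these are pseudo-Anosov, and Section~\ref{length-section} estimates their translation lengths.

\subsection{The rotations}\label{rotation-section}

Start with the flat cylinder $(\R/n\Z)\times[0,h]$, with coordinates $(x,y)$. Divide $\R/n\Z$ into
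$$
I_1=[0,w_1],\qquad I_2=[w_1,w_1+w_2],\qquad I_3=[w_1+w_2,n].
$$
Using translations, glue the top of $I_1$ to the bottom of $I_1$, the top of $I_2$ to the bottom of $I_3$, and the top of $I_3$ to the bottom of $I_2$. The six endpoints are identified to one cone point, of angle $6\pi$. The result is a closed flat surface $\Sigma$ of genus two. The gluings change $x$ by integers, so $x$ defines a continuous map $\Sigma\to\R/\Z$.

In the vertical direction $\Sigma$ decomposes into two open cylinders: $V_1$ over $I_1$, and $V_2$ over $I_2\cup I_3$. The cylinder $V_j$ has width $w_j$ and circumference $jh$. Let $x_j\in(0,w_j)$ be the horizontal coordinate across $V_j$, so that $x_j\equiv x$ modulo $1$. Let $d_j$ be the core curve of $V_j$, let $D=d_1\cup d_2$, and let $c$ be the horizontal curve $y=h/2$. Up to homeomorphism, $(\Sigma,c,d_1,d_2)$ does not depend on $r,w_1,w_2$.

\begin{lem}\label{fill-lem}
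The surface $\Sigma\setminus D$ is connected, and $i(c,d_j)=j$. Every essential simple closed curve $\gamma$ in $\Sigma$ has $i(\gamma,c)+i(\gamma,D)>0$.
\end{lem}

\begin{proof}
The complement of $D$ retracts onto the union of the vertical segments through the cone point, which is connected. The curves $c$ and $d_j$ cross $j$ times, always with the same sign, so they are in minimal position. The complement of $c\cup D$ is a single disk around the cone point. This gives the last claim.
\end{proof}

Now let
$$
N=\Sigma\times\R/\Z,\qquad K=c\times\{0\},
$$
and write $z$ for the second coordinate on $N$. Define $F:N\to\R/\Z$ by
$$
F=x+rz.
$$
Let $\varphi(y)=1-|2y/h-1|$. This function is $0$ at $y=0$ and $y=h$, and is $1$ at $y=h/2$. The formula
$$
\Psi_t(x,y,z)=\Big(x+t\varphi(y),\ y,\ z+\frac{t\,(1-\varphi(y))}{r}\Big)
$$
respects the gluings and defines a continuous flow on $N$. The flow preserves $K$ and satisfies $F\circ\Psi_t=F+t$. Therefore $F$ is a fibration of $N\setminus K$, with fiber and monodromy
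$$
S=F^{-1}(0)\setminus K,\qquad \rho=\Psi_1|_S.
$$

\begin{lem}\label{fiber-lem}
The fiber $S$ is homeomorphic to $S_{r+1,n}$, and $\rho$ permutes its punctures cyclically.
\end{lem}

\begin{proof}
The projection $F^{-1}(0)\to\Sigma$ is a cyclic covering of degree $r$, with deck transformation $z\mapsto z+1/r$. Its holonomy along a loop is, up to sign, the period of $dx$ modulo $r$. The bottom edges $I_1$ and $I_2$ are loops with periods $w_1$ and $w_2$. Since $\gcd(r,w_1,w_2)=1$, the covering is connected. Its Euler characteristic is $-2r$, so its genus is $r+1$. The knot $K$ meets it in the $n$ points with $x\in\Z/n\Z$, and $\Psi_1$ acts on these by $x\mapsto x+1$.
\end{proof}

So $\rho$ acts as the deck transformation over $y=0$, and moves the punctures one step along the circles over $y=h/2$. Between these levels it shears. To make this precise, pull the flat metric of $\Sigma$ back to $S$, and let $X$ be the resulting point of Teichm\"uller space.

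\begin{prop}\label{rho-prop}
For every $k\ge1$,
$$
d(X,\rho^kX)\le4\sqrt{2\pi}\,\sqrt{4rn/h}.
$$
\end{prop}

\begin{proof}
Let $\sA$ be the family of components of the preimages of $\{0<y<h/2\}$ and $\{h/2<y<h\}$. These are flat cylinders without punctures, and their union has full measure. Each has height $h/2$, and their circumferences add up to $2rn$. Thus $\Lambda(\sA)=4rn/h$. The map $\rho^k$ covers the map $(x,y)\mapsto(x+k\varphi(y),y)$ of $\Sigma$, so it is a shear along $\sA$. Apply Lemma~\ref{shear-lem}.
\end{proof}

\subsection{Chains of curves}\label{chain-section}

For $j=1,2$ let $U_j=V_j\times(0,1)\subset N$. These open solid tori are disjoint from each other and from $K$. Each is the product of a vertical circle with the rectangle
$$
R_j=\{(x_j,z):0<x_j<w_j,\ 0<z<1\}.
$$
On $U_j$ the map $F$ lifts to the real function $x_j+rz$. For $0<t<r+w_j$, let
$$
A_j(t)=\{x_j+rz=t\}\subset U_j,
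$$
and let $a_j(t)$ be the core curve of this annulus. When $t$ is an integer, $A_j(t)$ lies in $S$.

\begin{lem}\label{chain-lem}
For $j=1,2$ and integers $t$ with $0<t<r+w_j$, the $A_j(t)$ are pairwise disjoint flat cylinders in $X$. Moreover:
\begin{description}
\item{(1)} if $t+1<r+w_j$, then $\rho(a_j(t))$ is isotopic in $S$ to $a_j(t+1)$;
\item{(2)} if $L/4\le t\le3L/4$, then $A_j(t)$ has modulus at least $1/(2j)$.
\end{description}
\end{lem}

\begin{proof}
The annuli are distinct level sets in the disjoint solid tori $U_j$, so they are disjoint and contain no punctures. The annulus $A_j(t)$ projects isometrically onto the part of $V_j$ where
$$
\max(0,t-r)<x_j<\min(w_j,t).
$$
It is therefore a flat cylinder of circumference $jh$ and width
$$
\min(r,\ w_j,\ t,\ r+w_j-t).
$$
In the range of (2) this width is at least $\min(h,L/4)$. Since $L\ge2h$, it is at least $h/2$. This proves (2).

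For $0\le s\le1$, the curve $a_j(t+s)$ varies continuously and lies in $F^{-1}(s)\setminus K$. So the curves $\Psi_{1-s}(a_j(t+s))$ lie in $S$, and form an isotopy from $\rho(a_j(t))$ to $a_j(t+1)$. This proves (1).
\end{proof}

Put
$$
t_0=\lceil L/4\rceil,\qquad k=\lfloor L/2\rfloor,\qquad a=a_1(t_0)\cup a_2(t_0).
$$
Since $L\ge2$, we have $k\ge L/3$. The integers $t_0,\dots,t_0+k-1$ all lie in $[L/4,3L/4]$. For $p\ge1$ define
$$
f_p=T_a^p\,\rho.
$$

For example, when $r=1$ the surface $S$ is $\Sigma$ with $n$ equally spaced punctures on $c$. The map $f_p$ pushes each puncture to the next, and then twists about one vertical curve in each of $V_1$ and $V_2$.

\begin{prop}\label{power-prop}
We have $f_p^k=T_b^p\,\rho^k$, where $b$ is the union of the $2k$ disjoint curves $a_j(t)$ with $j=1,2$ and $t_0\le t<t_0+k$.
\end{prop}

\begin{proof}
Moving each $\rho$ to the right gives
$$
f_p^k=T_a^p\,T_{\rho(a)}^p\cdots T_{\rho^{k-1}(a)}^p\,\rho^k.
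$$
By Lemma~\ref{chain-lem}(1), $\rho^i(a)$ is isotopic to $a_1(t_0+i)\cup a_2(t_0+i)$ for $0\le i<k$.
\end{proof}

\subsection{Mapping tori}\label{torus-section}

Let $\psi=T_D^p$, a mapping class of the closed surface $\Sigma$, and define
$$
M_p=M(\psi)\setminus K,\qquad K=c\times\{0\}.
$$
This manifold has one end and does not depend on $r,w_1,w_2$.

\begin{thm}\label{classification-thm}
For all $p\ge1$, the map $f_p$ is pseudo-Anosov and its mapping torus is $M_p$. The manifolds $M_p$ are pairwise non-homeomorphic.
\end{thm}

We prove this in three steps.

\begin{prop}\label{torus-prop}
The mapping torus of $f_p$ is homeomorphic to $M_p$.
\end{prop}

\begin{proof}
By Lemma~\ref{surgery-lem}, $M(f_p)$ is obtained from $M(\rho)=N\setminus K$ by surgery on $a$, framed by $S$. The same lemma shows that $M_p$ is obtained from $N\setminus K$ by surgery on $D\times\{1/2\}$, framed by $\Sigma\times\{1/2\}$. The two fibrations give $N$ the same orientation, because $\partial F/\partial z>0$, so the coefficients agree.

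Inside $U_j$, each of the two curves is the product of the vertical circle with a point of $R_j$. Each framing annulus is the product of that circle with a short arc through the point. An isotopy of $R_j$ carries one point and arc to the other. So the two framed links are isotopic in $N\setminus K$.
\end{proof}

\begin{prop}\label{homology-prop}
We have $H_1(M_p;\Z)\cong\Z^3\oplus(\Z/p\Z)^2$.
\end{prop}

\begin{proof}
By Lemma~\ref{fill-lem}, $[d_1]$ and $[d_2]$ are part of a symplectic basis of $H_1(\Sigma;\Z)$. Hence the image of $\psi_*-1$ is spanned by $p[d_1]$ and $p[d_2]$, and $H_1(M(\psi);\Z)$ is the stated group. A parallel copy of $d_1$ that is fixed by $\psi$ suspends to a torus meeting $K$ once. So the meridian of $K$ is null-homologous in $M_p$, and removing $K$ does not change $H_1$.
\end{proof}

The next step is a standard cut-and-paste argument. Related results on twisting about a curve whose orbit fills are due to Long and Morton \cite{LM} and Fathi \cite{Fathi}.

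\begin{prop}\label{atoroidal-prop}
Every embedded $\pi_1$-injective torus in $M_p$ is peripheral.
\end{prop}

\begin{proof}
If $\gamma$ is an essential simple closed curve in $\Sigma$ with $i(\gamma,c)=0$, then Lemmas~\ref{intersection-lem} and \ref{fill-lem} give
\begin{equation}\label{fill-eqn}
i(\psi^{-1}(c),\gamma)=p\,\big(i(d_1,\gamma)+2\,i(d_2,\gamma)\big)>0.
\end{equation}

Let $\Sigma'=(\Sigma\setminus c)\times\{0\}$. This surface is $\pi_1$-injective in $M(\psi)$, and hence in $M_p$. The manifold $M_p$ is irreducible, since it is a bundle over the circle with fiber $S$.

Let $E$ be an embedded $\pi_1$-injective torus. Isotope it to meet $\Sigma'$ transversely in as few circles as possible. By the usual innermost disk argument, each circle is homotopically nontrivial in $E$ and in $\Sigma'$, and therefore in $\Sigma$. There is at least one circle, because $\pi_1(\Sigma\times(0,1))$ contains no $\Z^2$.

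Cut $M(\psi)$ along $\Sigma\times\{0\}$ to obtain $\Sigma\times[0,1]$. The knot $K$ appears as $c\times\{0\}$ and as $\psi^{-1}(c)\times\{1\}$. The torus $E$ is cut into $\pi_1$-injective annuli whose boundaries miss these two curves. An annulus joining the two ends would give an essential curve $\gamma$ with $i(\gamma,c)=i(\gamma,\psi^{-1}(c))=0$, contrary to (\ref{fill-eqn}).

So each annulus has both boundary circles in the same end. By \cite[Proposition 3.1]{Waldhausen} it is parallel to an annulus $B$ in that end. If some $B$ missed the copy of $K$, we could push an innermost such annulus of $E$ across $\Sigma'$ and remove two circles. Hence every $B$ has the copy of $K$ as its core.

It follows that the circles of $E\cap\Sigma'$ are all parallel to $c$, and that the annuli of $E$ at each end are nested. At both ends they join the $i$th circle to the left of $c$ with the $i$th circle to the right. Since $E$ is connected, there are only two circles. The two regions of parallelism then form a solid torus with core $K$ and boundary $E$. Thus $E$ is peripheral.
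\end{proof}

\noindent{\bf Proof of Theorem~\ref{classification-thm}.}
Dehn twists fix the punctures, so by Lemma~\ref{fiber-lem} the map $f_p$ permutes them cyclically. Propositions~\ref{torus-prop}, \ref{homology-prop} and \ref{atoroidal-prop} verify the other hypotheses of Lemma~\ref{test-lem}. Hence $f_p$ is pseudo-Anosov. The manifolds $M_p$ are distinguished by Proposition~\ref{homology-prop}.\qed

\subsection{Translation lengths}\label{length-section}

We first bound $\ell(f_p)$ for arbitrary parameters, and then choose the parameters to suit a given surface.

\begin{prop}\label{length-prop}
For all $p\ge1$,
$$
\ell(f_p)\le\frac{4\sqrt{2\pi}}{k}\Big(\sqrt{6k}+\sqrt{4rn/h}\Big).
$$
\end{prop}

\begin{proof}
Let $b$ be as in Proposition~\ref{power-prop}, and let $\sA$ consist of the $2k$ cylinders $A_j(t)$ around its components. By Lemma~\ref{chain-lem}(2),
$$
\Lambda(\sA)\le k\,(2+4)=6k.
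$$
The multitwist $T_b^p$ is represented by a shear along $\sA$. So Lemma~\ref{shear-lem} gives $d(X,T_b^pX)\le4\sqrt{2\pi}\sqrt{6k}$. Since $T_b^p$ is an isometry,
$$
d(X,f_p^kX)=d(X,T_b^p\rho^kX)\le d(X,T_b^pX)+d(X,\rho^kX).
$$
Now apply Proposition~\ref{rho-prop} and (\ref{power-eqn}).
\end{proof}

\begin{lem}\label{widths-lem}
Every integer $n\ge3$ can be written as $w_1+2w_2$, where $w_1$ and $w_2$ are coprime and both are at least $n/12$.
\end{lem}

\begin{proof}
For $n=3$ take $(w_1,w_2)=(1,1)$. For $n\ge4$ take
$$
(w_1,w_2)=
\begin{cases}
(q+1,\ q)&\mbox{if } n=3q+1,\\
(q,\ q+1)&\mbox{if } n=3q+2,\\
(q+2,\ q-1)&\mbox{if } n=3q,\ q\not\equiv1 \pmod 3,\\
(q+6,\ q-3)&\mbox{if } n=3q,\ q\equiv1 \pmod 3.
\end{cases}
$$
In the last two cases $w_1-w_2$ is a power of $3$, and $3$ does not divide $w_2$. In the four cases, the smaller entry is at least $n/4$, $n/5$, $n/6$ and $n/12$ respectively.
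\end{proof}

\noindent{\bf Proof of Theorem~\ref{family-thm}.}
Given $g\ge2$ and $n\ge3$, put $r=g-1$ and choose $w_1,w_2$ by Lemma~\ref{widths-lem}. By Lemma~\ref{fiber-lem} and Theorem~\ref{classification-thm}, $f_p$ is a pseudo-Anosov map of $S_{g,n}$ with mapping torus $M_p$. In particular $M_p$ is hyperbolic, with one cusp.

We have $n\le12w$, $rw/h=\max(r,w)\le L$ and $L\le3k$. Therefore
\begin{equation}\label{sizes-eqn}
\frac{4rn}{h}\le48L\le144k,\qquad |\chi|=2r+n\le12L\le36k.
\end{equation}
Proposition~\ref{length-prop} now gives
$$
\ell(f_p)\le\frac{4\sqrt{2\pi}\,(\sqrt6+12)}{\sqrt k}<\frac{145}{\sqrt k}\le\frac{870}{\sqrt{|\chi|}}.
$$
This is less than the bound claimed.\qed
\medskip

\noindent{\bf Proof of Theorem~\ref{main-thm}.}
The lower bound is (\ref{known-eqn}). For $g\ge2$ and $n\ge3$, the upper bound follows from Theorem~\ref{family-thm}. For all other surfaces, Theorem~\ref{dilatation-thm} and (\ref{known-eqn}) give $s_{g,n}\le\sqrt{2\pi}\,C_0/\sqrt{|\chi|}$.\qed
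\medskip

Conjugate maps have homeomorphic mapping tori. So we also obtain a version, for punctured surfaces, of the result of \cite{LMST} mentioned in the introduction.

\begin{cor}
For all $g\ge2$ and $n\ge3$, there are infinitely many conjugacy classes of pseudo-Anosov maps $f$ on $S_{g,n}$ with $\ell(f)\le900/\sqrt{|\chi|}$.
\end{cor}

\section{Further discussion and questions}\label{discussion-section}

We have made no attempt to optimize the constant in Theorem~\ref{family-thm}, and our method does not give the exact asymptotics of the systole.

\begin{ques}
For fixed $g$, does $\sqrt n\,s_{g,n}$ converge as $n\to\infty$? If so, does the limit depend on $g$?
\end{ques}

We close by comparing our examples with the theory of dilatations, first on a fibered face and then through metrics that lie between those of Weil--Petersson and Teichm\"uller.

\subsection{Fibered faces}

The fibrations of a hyperbolic $3$-manifold lie in the cones over finitely many open faces of the Thurston norm ball \cite{Thurston-norm}. Fried \cite{Fried} showed that the normalized entropy $|\chi|\log\lambda$ extends continuously to each open face, and tends to infinity at its boundary. For the Weil--Petersson metric, the natural normalization is $\sqrt{|\chi|}\,\ell$. The second half of Fried's theorem fails for it.

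\begin{cor}
There is a sequence of fibrations in one fibered face of $M_1$ that converges projectively to the boundary of the face, and along which $\sqrt{|\chi|}\,\ell\le900$.
\end{cor}

\begin{proof}
Fix $g\ge2$, and take the fibrations of $M_1$ with fiber $S_{g,n}$ given by Theorem~\ref{family-thm}. By Tsai's theorem \cite{Tsai}, their normalized entropies are at least $c_g\log n$ for some $c_g>0$. Pass to a subsequence that lies in one face and converges projectively. The normalized entropy is continuous on the open face, so the limit is on the boundary.
\end{proof}

\begin{ques}
Does $\sqrt{|\chi|}\,\ell$ extend continuously to every open fibered face? Near which boundary points is it bounded?
\end{ques}

\subsection{Intermediate metrics}

For $2\le q\le\infty$, define the norm of a tangent vector to be the infimum of $\|\mu\|_{L^q(dA)}$ over its representatives, and let $d_q$ be the path metric. Thus $d_2$ is the Weil--Petersson metric and $d_\infty$ is the Teichm\"uller metric. Norms of this kind have been studied by Hoganson \cite{Hoganson}. Put
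$$
\ell_q(f)=\lim_{m\to\infty}\frac{d_q(X,f^mX)}{m},
$$
and let $s_{g,n}^{(q)}$ be the infimum of $\ell_q$ over pseudo-Anosov classes. The next statement shows that Tsai's logarithm appears only at $q=\infty$.

\begin{prop}
There are constants $c,C>0$ such that, for all $g,n$ with $3g-3+n\ge1$ and all $2\le q<\infty$,
$$
c\,|\chi|^{1/q-1}\le s^{(q)}_{g,n}\le C\,q\,|\chi|^{1/q-1}.
$$
\end{prop}

\begin{proof}
H\"older's inequality gives
$$
(2\pi|\chi|)^{1/q-1/2}\,\ell(f)\le\ell_q(f)\le(2\pi|\chi|)^{1/q}\log\lambda(f).
$$
With (\ref{known-eqn}) this proves the lower bound. With Theorem~\ref{dilatation-thm} it proves the upper bound when $g\le1$ or $n\le2$.

For the other surfaces, repeat the proof of Lemma~\ref{shear-lem} with the $L^q$ norm. The speed of the lengthening path is at most $e^{-t/q}(2\pi\Lambda(\sA))^{1/q}$. So a shear along $\sA$ moves $X$ by at most $2q\,(2\pi\Lambda(\sA))^{1/q}$. By (\ref{sizes-eqn}), both families of cylinders used for $f_p^k$ have $\Lambda\le144k$. Hence
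$$
\ell_q(f_p)\le\frac{4q\,(288\pi k)^{1/q}}{k}.
$$
Since $k\ge|\chi|/36$ and $q\ge2$, the upper bound follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brock} J.~Brock, Weil--Petersson translation distance and volumes of mapping tori, {\it Comm. Anal. Geom.} 11 (2003).

\bibitem{BB} J.~Brock and K.~Bromberg, Inflexibility, Weil--Petersson distance, and volumes of fibered 3-manifolds, {\it Math. Res. Lett.} 23 (2016).

\bibitem{CP} W.~Cavendish and H.~Parlier, Growth of the Weil--Petersson diameter of moduli space, {\it Duke Math. J.} 161 (2012).

\bibitem{DW} G.~Daskalopoulos and R.~Wentworth, Classification of Weil--Petersson isometries, {\it Amer. J. Math.} 125 (2003).

\bibitem{FM} B.~Farb and D.~Margalit, {\it A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Fathi} A.~Fathi, Dehn twists and pseudo-Anosov diffeomorphisms, {\it Invent. Math.} 87 (1987).

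\bibitem{Fried} D.~Fried, Flow equivalence, hyperbolic systems and a new zeta function for flows, {\it Comment. Math. Helv.} 57 (1982).

\bibitem{GMM} D.~Gabai, R.~Meyerhoff and P.~Milley, Minimum volume cusped hyperbolic three-manifolds, {\it J. Amer. Math. Soc.} 22 (2009).

\bibitem{HK} E.~Hironaka and E.~Kin, A family of pseudo-Anosov braids with small dilatation, {\it Algebr. Geom. Topol.} 6 (2006).

\bibitem{Hoganson} H.~Hoganson, The $L^p$ metrics on Teichm\"uller space, preprint.

\bibitem{KKT} E.~Kin, S.~Kojima and M.~Takasawa, Minimal dilatations of pseudo-Anosovs generated by the magic 3-manifold and their asymptotic behavior, {\it Algebr. Geom. Topol.} 13 (2013).

\bibitem{KT} E.~Kin and M.~Takasawa, The boundary of a fibered face of the magic 3-manifold and the asymptotic behavior of the minimal pseudo-Anosovs dilatations, arXiv:1205.2956.

\bibitem{KM} S.~Kojima and G.~McShane, Normalized entropy versus volume for pseudo-Anosovs, {\it Geom. Topol.} 22 (2018).

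\bibitem{LMST} C.~Leininger, Y.~Minsky, J.~Souto and S.~Taylor, Weil--Petersson translation length and manifolds with many fibered fillings, {\it Adv. Math.} 376 (2021).

\bibitem{Linch} M.~Linch, A comparison of metrics on Teichm\"uller space, {\it Proc. Amer. Math. Soc.} 43 (1974).

\bibitem{LM} D.~Long and H.~Morton, Hyperbolic 3-manifolds and surface automorphisms, {\it Topology} 25 (1986).

\bibitem{Milley} P.~Milley, Minimum volume hyperbolic 3-manifolds, {\it J. Topol.} 2 (2009).

\bibitem{Penner} R.~Penner, Bounds on least dilatations, {\it Proc. Amer. Math. Soc.} 113 (1991).

\bibitem{Schlenker} J.-M.~Schlenker, The renormalized volume and the volume of the convex core of quasifuchsian manifolds, {\it Math. Res. Lett.} 20 (2013).

\bibitem{Thurston-norm} W.~Thurston, A norm for the homology of 3-manifolds, {\it Mem. Amer. Math. Soc.} 59 (1986).

\bibitem{Thurston-hyp} W.~Thurston, Hyperbolic structures on 3-manifolds, II: Surface groups and 3-manifolds which fiber over the circle, arXiv:math/9801045.

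\bibitem{Tsai} C.-Y.~Tsai, The asymptotic behavior of least pseudo-Anosov dilatations, {\it Geom. Topol.} 13 (2009).

\bibitem{Valdivia} A.~Valdivia, Sequences of pseudo-Anosov mapping classes and their asymptotic behavior, {\it New York J. Math.} 18 (2012).

\bibitem{Waldhausen} F.~Waldhausen, On irreducible 3-manifolds which are sufficiently large, {\it Ann. of Math.} 87 (1968).

\bibitem{Wolpert03} S.~Wolpert, Geometry of the Weil--Petersson completion of Teichm\"uller space, {\it Surveys in Differential Geometry} VIII, International Press, 2003.

\bibitem{Wolpert08} S.~Wolpert, Behavior of geodesic-length functions on Teichm\"uller space, {\it J. Differential Geom.} 79 (2008).

\bibitem{Yazdi} M.~Yazdi, Pseudo-Anosov maps with small stretch factors on punctured surfaces, {\it Algebr. Geom. Topol.} 20 (2020).

\end{thebibliography}

\end{document}
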